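\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\fin}{\hfill$\diamondsuit$}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Diffusion annealed Langevin dynamics: the exact order of the bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kullback--Leibler bias of the diffusion annealed Langevin dynamics run at speed $\kappa$ is known to be at most $\kappa/4$ times the Wasserstein action of the interpolation. Better rates have so far relied on convexity or on a logarithmic Sobolev inequality. We show that, for an isotropic gaussian base, the bias is $O(\kappa^2)$ for every target with a finite fourth moment, and that the constant depends on the target only through this moment. A moment of order $q\in[2,4]$ gives $O(\kappa^{q/2})$. No schedule improves these exponents, and we compute the coefficient of $\kappa^2$. For a general base the bias is $o(\kappa)$, although the order $\kappa$ is attained in the worst case over distributions supported in a fixed disc. We also construct the process up to and including the final time, for every target with a second moment.
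\end{abstract}

\section{Introduction}

This paper deals with the bias of the \emph{diffusion annealed Langevin dynamics} \cite{SE}. This is the Langevin diffusion driven by the score of a flow of distributions which moves, at a small speed $\kappa$, from a base $\nu$ to a target $\pi$. The main theorem of Cattiaux, Cordero-Encinar and Guillin \cite[Theorem 2.2]{CCG}, which completes \cite{GTC,CAD}, builds the process when the scores are bounded or Lipschitz. It bounds the Kullback--Leibler bias by $\kappa\mathcal A/4$, where $\mathcal A$ is the Wasserstein action of the flow. This quantity is the exact value of a relative entropy on the path space, and our purpose is to find how much of it is seen by one time marginal. We work in continuous time and with exact scores.

Section \ref{secmain} describes the model and states the results. The main one is that, for a gaussian base, the bias is of order $\kappa^2$ under a moment assumption alone. The target may be multimodal or singular, and its support may be disconnected.

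In Section \ref{secback} we compare the Girsanov density with an exponential martingale running backwards in time. This gives a second order inequality, valid for any base, which already shows that the bias is $o(\kappa)$. Section \ref{secexist} builds the dynamics on the closed time interval, with no uniform bound on the score or on its derivative. The gaussian case is treated in Section \ref{secgauss}.

Finally, Section \ref{secopt} shows that the exponents are optimal, and that the bound fails for general bases.

\section{The annealed dynamics and its bias}\label{secmain}

\subsection{The model}

Let $U\sim\pi$ and $Z\sim\nu$ be independent random vectors in $\R^d$, with finite second moments $V_\pi$ and $V_\nu$. For $\theta\in[0,\pi/2]$ set
\[
\xi_\theta=\sin\theta\,U+\cos\theta\,Z,\qquad \eta_\theta=\cos\theta\,U-\sin\theta\,Z,\qquad w_\theta(x)=\E[\eta_\theta\,|\,\xi_\theta=x],
\]
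and let $\rho_\theta$ be the law of $\xi_\theta$. We identify a law with its density when there is one. Note that $|\xi_\theta|^2+|\eta_\theta|^2=|U|^2+|Z|^2$. Since $\eta_\theta=\partial_\theta\xi_\theta$, we also have $\partial_\theta\rho_\theta+\nabla\cdot(\rho_\theta w_\theta)=0$.

A \emph{schedule} is a continuous non-decreasing function $\lambda_u=\sin^2\theta_u$ on $[0,T]$, with $0<\lambda_u<1$ for $0<u<T$. We put
\[
p_u=\rho_{\theta_u},\qquad \tilde\pi=p_T,\qquad S=T/\kappa,\qquad \hat p_t=p_{\kappa t}\quad(0\le t\le S).
\]
Thus $\tilde\pi=\pi$ when $\lambda_T=1$. The annealed Langevin dynamics is
\begin{equation}\label{eqY}
dY_t=\sqrt2\,dB_t+\nabla\ln\hat p_t(Y_t)\,dt,\qquad \cL(Y_0)=p_0,
\end{equation}
and its bias is $d_{KL}(\tilde\pi,\cL(Y_S))$, where $d_{KL}(\mu,\mu')=\int\ln(d\mu/d\mu')\,d\mu$.

Denote by $I(p)=\int|\nabla\ln p|^2dp$ the Fisher information. We use two assumptions.
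\begin{enumerate}
\item[(A1)] $\int_0^{T'}I(p_u)\,du<\infty$ for every $T'<T$.
\item[(A2)] The curve $p_.$ is absolutely continuous for the $2$-Wasserstein distance, and its metric derivative satisfies $\mathcal A:=\int_0^T|p'_u|^2du<\infty$.
\end{enumerate}
Assumption (A2) is assumption (2) of \cite[Theorem 2.2]{CCG}. Assumption (A1) is weaker than assumption (1) there. This is clear for a bounded score, and for a Lipschitz score it follows from $I(p)=-\int\Delta\ln p\,dp$.

A \emph{velocity} is a Borel field $v$ such that $\partial_t\hat p_t+\nabla\cdot(\hat p_tv_t)=0$ and whose energy $\int_0^S\!\int|v_t|^2d\hat p_t\,dt$ is finite. Under (A2) there is a velocity of minimal energy, and this energy is $\kappa\mathcal A$ \cite[Theorem 8.3.1]{AGS}. To a velocity we associate the equation
\begin{equation}\label{eqX}
dX_t=\sqrt2\,dB_t+(\nabla\ln\hat p_t+v_t)(X_t)\,dt,\qquad\cL(X_0)=p_0 .
\end{equation}
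A \emph{solution} of \eqref{eqY} or \eqref{eqX} is a weak solution on $[0,S)$ along which the drift is almost surely square integrable on each $[0,t]$, $t<S$. The last condition is automatic for a locally bounded drift. The laws on the path space are denoted by $Q_Y$ and $Q_X$.

We call the schedule \emph{regular} if $\theta_.$ is $C^1$ on $[0,T]$ with an absolutely continuous derivative. We then set
\[
K=\sup_u\theta'_u+\int_0^T|\theta''_u|\,du .
\]
The cosine schedule $\lambda_u=\sin^2(\pi u/2T)$ is regular, with $K=\pi/2T$. So is the piecewise quadratic schedule of \cite{CCG}, with $K$ of order $1/T$. For a regular schedule (A2) holds, and a velocity is given by
\begin{equation}\label{eqv}
v_t=\kappa\,\theta'_{\kappa t}\,w_{\theta_{\kappa t}} .
\end{equation}

\subsection{The results}

We begin with a general base.

\begin{theorem}\label{thmgen}
\begin{enumerate}
\item[(1)] Assume (A1) and (A2). For any velocity, \eqref{eqX} has a solution, unique in law. It has marginals $\hat p_t$ and converges almost surely as $t\to S$. Equation \eqref{eqY} has at most one solution in law.
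\item[(2)] Under the same assumptions, let $v$ be the minimal velocity. Any solution of \eqref{eqY} satisfies $d_{KL}(Q_X,Q_Y)=\kappa\mathcal A/4$, whereas
\[
\sup_{t<S}d_{KL}(\hat p_t,\cL(Y_t))\le\kappa\,\varepsilon(\kappa).
\]
Here $\varepsilon(\cdot)$ depends only on the curve $p_.$, and $\varepsilon(\kappa)\to0$ as $\kappa\to0$.
\item[(3)] Let the schedule be regular. Assume that $I(\nu)<\infty$ and that $\nu(z)\le C_0e^{-c_0|z|^2}$ for some $c_0,C_0>0$. Then, for every $\pi$ with $V_\pi<\infty$, (A1) and (A2) hold, \eqref{eqY} has a solution, and $Y_S=\lim_{t\to S}Y_t$ exists almost surely.
\end{enumerate}
\end{theorem}

By lower semicontinuity, the bound in (2) passes to $\tilde\pi$ and any weak limit of $\cL(Y_t)$ at time $S$. In \cite{CCG} the existence of $Y_S$ was left to be checked case by case.

To state the main theorem we introduce the convex increasing function
\[
\Theta(x)=\frac{x^2}{1+x},\qquad \tfrac12\min(x,x^2)\le\Theta(x)\le\min(x,x^2)\quad(x\ge0).
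\]

\begin{theorem}\label{thmmain}
Let $\nu=\mathcal N(0,\sigma^2Id)$, let $\pi$ be any probability measure with $V_\pi<\infty$, and let the schedule be regular. Then \eqref{eqY} has a unique strong solution, which is continuous on $[0,S]$.
\begin{enumerate}
\item[(1)] There is a universal constant $C$ such that, for all $\kappa>0$,
\begin{equation}\label{eqmain}
\sup_{t\le S}d_{KL}(\hat p_t,\cL(Y_t))\le C\int\Theta\big(\kappa K(V_\nu+|x|^2)\big)\,\pi(dx).
\end{equation}
In particular, for all $q\in[2,4]$,
\[
d_{KL}(\tilde\pi,\cL(Y_S))\le C\,(\kappa K)^{q/2}\int(V_\nu+|x|^2)^{q/2}\,\pi(dx).
\]
\item[(2)] If $\pi$ has a finite fourth moment and $\lambda_T<1$, then
\begin{equation}\label{eqlimit}
\lim_{\kappa\to0}\frac{d_{KL}(\tilde\pi,\cL(Y_S))}{\kappa^2}=\frac{\sigma^4}8\Big(\frac{\lambda'_T}{\lambda_T}\Big)^2\,\Var_{\tilde\pi}\Big(\ln\frac{d\tilde\pi}{d\nu}\Big).
\end{equation}
If $\pi$ has a finite fourth moment and $\lambda_T=1$, the limit is $0$.
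\end{enumerate}
\end{theorem}

Since the limit vanishes when $\lambda_T=1$, one could hope for a higher power of $\kappa$ with a well chosen schedule. One could also hope that \eqref{eqmain} holds for every base. The next theorem excludes both, and shows that the dependence on the tails is the right one.

\begin{theorem}\label{thmlow}
In (1) and (2), $d=1$, $\nu=\mathcal N(0,1)$, and the schedule is any regular one with $\lambda_0=0$ and $\lambda_T=1$. The constants $c,S_0>0$ do not depend on the schedule, which may therefore vary with $\kappa$.
\begin{enumerate}
\item[(1)] If $\pi=\frac12(\delta_0+\delta_2)$, then $d_{KL}(\pi,\cL(Y_S))\ge c\,S^{-2}(\ln S)^{-7}$ for $S\ge S_0$.
\item[(2)] If $2<\alpha<4$ and $\pi=\int_1^\infty\mathcal N(0,r^2)\,\alpha r^{-\alpha-1}dr$, then $d_{KL}(\pi,\cL(Y_S))\ge c\,S^{-\alpha/2}$ for $S\ge S_0$. For this target the right hand side of \eqref{eqmain} is $O((\kappa K)^{\alpha/2})$.
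\item[(3)] Let $d=2$, $T=\pi/2$ and $\lambda_u=\sin^2u$. There is $c>0$ with the following property. For every small enough $\kappa$ there are $\pi$ and $\nu$ supported in $B(0,3)$, with $\nu$ smooth and $I(\nu)<\infty$, such that
\[
\sup_{t\le S}d_{KL}(\hat p_t,\cL(Y_t))\ge c\,\kappa .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $q=2$ we recover, up to a constant, the bound of \cite[Theorem 2.2 and Proposition 3.1]{CCG} for the cosine schedule. For $q=4$ this bound is essentially squared. If $\sigma=1$ and $\int|x|^4d\pi=O(d^2)$, a bias $\varepsilon^2$ is reached in time $S=O(d/\varepsilon)$ instead of $O(d/\varepsilon^2)$.

The dependence on $d$ and on the fourth moment cannot be reduced. Take $\sigma=1$, $\lambda_T<1$ and $\lambda'_T>0$. If $\pi=\frac12(\nu+\delta_0)$, then $\tilde\pi=\frac12(\nu+\nu')$ with $\nu'=\mathcal N(0,(1-\lambda_T)Id)$. The mean of $\ln(d\tilde\pi/d\nu)$ is at most $0$ under $\nu$, and at least $d_{KL}(\nu',\nu)-\ln2$ under $\nu'$. Since $d_{KL}(\nu',\nu)$ is proportional to $d$, the variance in \eqref{eqlimit} is at least of order $d^2$. If $d=1$ and $\pi=\mathcal N(0,r^2)$, this variance is $\lambda_T^2(r^2-1)^2/2$.\fin
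\end{remark}

\begin{remark}\textbf{Earlier work.}
The bound $\kappa\mathcal A/4$ is due to Guo, Tao and Chen \cite{GTC}. It was applied to the present interpolation in \cite{CAD} and given a complete proof in \cite{CCG}. Other bounds of order $\kappa$ are those of \cite{BGSH}, for preconditioned dynamics and gaussian mixtures, and of \cite{NBLV}, for the divergence in the opposite direction.

The closest results are in \cite[Section 6]{CCG} and rest on a logarithmic Sobolev inequality. Proposition 6.3 there gives $\kappa^{2(1-\alpha)}$ for compactly supported targets, with $\lambda_T=1-\kappa^\alpha$ and a base of variance of order $\kappa^{-\alpha}$. Proposition 6.4 gives $d\,\kappa^2$ for a compactly supported measure convolved with a wide enough gaussian. In both cases all the $p_u$ are log-concave, and the dependence on $d$ is better than what is possible in general. The tracking bounds of \cite{HZ,XZZ} also assume a logarithmic Sobolev inequality. For the underdamped dynamics, \cite{NFH} obtains the order $\kappa^3$ along strongly log-concave flows, with a schedule which is flat at the end. Theorem \ref{thmlow}(1) rules out such a rate for \eqref{eqY} and general targets.

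Our main tool is the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}, together with time reversal under finite entropy \cite{Fol,CCGL}. Bounding the lag of a driven system through a reversed process is a classical idea in statistical physics, see \cite{VJ}. The value \eqref{eqlimit} is the one suggested by slow driving expansions such as \cite{WZD}. We obtain it without a spectral gap.\fin
\end{remark}

\begin{remark}
We do not claim existence for \eqref{eqY} under (A1) and (A2) alone. It holds in the setting of Theorem \ref{thmgen}(3), and in that of \cite{CCG}. We have not optimized the constant $C$, nor the power of the logarithm in Theorem \ref{thmlow}(1). The lower bound in Theorem \ref{thmlow}(3) is reached at an intermediate time, that is, for a schedule stopped before $\lambda=1$.\fin
\end{remark}

\section{Reading the Girsanov density backwards}\label{secback}

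In this section we assume (A1) and (A2), and $v$ is any velocity. The known results that we use are recalled in the Appendix.

\subsection{The two Brownian motions}

\begin{proof}[Proof of Theorem \ref{thmgen}(1)]
Consider a solution of either equation, and call its drift $b$. Apply Girsanov's theorem up to the time when $\int_0^\cdot|b|^2$ reaches $n$, and let $n\to\infty$. We find that, on $\cF_t$ with $t<S$, the law of the solution has the density
\begin{equation}\label{eqdens}
\one_{\{\int_0^t|b_s(\omega_s)|^2ds<\infty\}}\exp\Big(\frac12\int_0^tb_s(\omega_s)\cdot d\omega_s-\frac14\int_0^t|b_s(\omega_s)|^2ds\Big)
\end{equation}
with respect to the law of $\sqrt2B$ started from $p_0$. This gives uniqueness.

The flow $\hat p$ solves the Fokker--Planck equation with drift $\nabla\ln\hat p+v$, which has finite energy on each $[0,t]$, $t<S$. Theorem \ref{thmNelson} therefore provides a Markov solution $X$ with marginals $\hat p_t$. It also shows that the process $\bar B$ defined by
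\[
\sqrt2\,\bar B_t=X_t-X_0-\int_0^t(v_s-\nabla\ln\hat p_s)(X_s)\,ds
\]
is a backward Brownian motion: for $s<t$, the increment $\bar B_t-\bar B_s$ has law $\mathcal N(0,(t-s)Id)$ and is independent of $(X_r)_{r\ge t}$. Adding the two decompositions of $X$ gives
\begin{equation}\label{eqsum}
X_t-X_s=\int_s^tv_r(X_r)\,dr+\frac{(B_t-B_s)+(\bar B_t-\bar B_s)}{\sqrt2}.
\end{equation}
Each term on the right converges almost surely as $t\to S$.
\end{proof}

From now on $X$, $B$ and $\bar B$ are defined on $[0,S]$. Given $[s,t]\subset[0,S]$ and a field $b$ of finite energy, set
\[
M(b)=\frac1{\sqrt2}\int_s^tb_r(X_r)\cdot dB_r,\qquad\bar M(b)=\frac1{\sqrt2}\int_s^tb_r(X_r)\cdot\overleftarrow d\bar B_r,\qquad W(b)=M(b)+\bar M(b).
\]
The second integral is a backward It\^o integral. Thus $M(b)$ and $\bar M(b)$ are the terminal values of a forward and a backward martingale, both with total bracket $\frac12\int_s^t|b_r(X_r)|^2dr$. In particular
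\begin{equation}\label{eqL2}
\E[\bar M(b)\,|\,X_t]=0,\qquad\E[W(b)^2]\le2\int_s^t\!\!\int|b_r|^2d\hat p_r\,dr .
\end{equation}

\begin{lemma}[Forward-backward decomposition, after \cite{LZ}]\label{lemLZ}
Let $\phi$ be $C^{1,2}$, or the product of such a function with an absolutely continuous function of time. If $\nabla\phi$ has finite energy, then
\begin{equation}\label{eqLZ}
W(\nabla\phi)=\phi_t(X_t)-\phi_s(X_s)-\int_s^t(\partial_r\phi_r+v_r\cdot\nabla\phi_r)(X_r)\,dr .
\end{equation}
If $b$ is smooth, with compact support in a region where $\hat p$ is smooth and positive, then
\begin{equation}\label{eqdiv}
\bar M(b)-M(b)=\int_s^t\frac{\nabla\cdot(\hat p_rb_r)}{\hat p_r}(X_r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Write It\^o's formula for $\phi_t(X_t)-\phi_s(X_s)$ forwards and backwards. The term $\Delta\phi+\nabla\ln\hat p\cdot\nabla\phi$ appears with opposite signs, and the half sum is \eqref{eqLZ}. For \eqref{eqdiv}, the backward and forward integrals of $b(X)$ against $X$ differ by the covariation $2\int\nabla\cdot b$. It remains to insert the definitions of $B$ and $\bar B$.
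\end{proof}

\subsection{A second order inequality}

Fix $t\le S$ and work on $[0,t]$. Write $M$, $\bar M$, $W$ for $M(v)$, $\bar M(v)$, $W(v)$, and set
\[
A=\frac12\int_0^t|v_s(X_s)|^2ds,\qquad\cE_t=e^{-M-A/2},\qquad r_t=\E[\cE_t\,|\,X_t].
\]
The process $\cE_.$ is a positive supermartingale. Let $Y$ be a solution of \eqref{eqY} and let $t<S$. By \eqref{eqdens}, $Q_Y=\cE_t\,Q_X$ on the event of $\cF_t$ where both drifts are square integrable, and this event carries $Q_X$. Hence
\begin{equation}\label{eqKLr}
d_{KL}(Q_X|_{\cF_t},Q_Y|_{\cF_t})=\tfrac12\E[A],\qquad d_{KL}(\hat p_t,\cL(Y_t))\le-\E[\ln r_t].
\end{equation}
If $\E[\cE_S]=1$, Girsanov's theorem shows that $\cE_S\,Q_X$ is the law of a solution of \eqref{eqY}, continuous on $[0,S]$. In that case $d_{KL}(\hat p_t,\cL(Y_t))=-\E[\ln r_t]$ for all $t\le S$.

Jensen's inequality gives $-\E[\ln r_t]\le\E[A]/2$, which is the bound of \cite{GTC,CCG}. We improve on it by changing the conditional law given $X_t$ before applying Jensen's inequality.

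\begin{proposition}\label{propkey}
There is a universal constant $C$ such that
\[
-\E[\ln r_t]\le C\,\E[\min(W^2,1)]+C\,\E[\Theta(A)].
\]
\end{proposition}

\begin{proof}
Let $M^*$ and $\bar M^*$ be the suprema of the absolute values of the two martingales, and let $R=(M^*)^2+(\bar M^*)^2+A$. Theorem \ref{thmBDG} gives $\E[\Theta(R)]\le C\,\E[\Theta(A)]$.

Stop each martingale when its square plus its bracket reaches $1$. Let $\cE'$ be the resulting stopped version of $\cE_t$, and let $G$ be the stopped version of the backward exponential $e^{\bar M-A/2}$. Both lie in $[e^{-3/2},e]$. Moreover $\E[\cE']=1$ and $\E[G\,|\,X_t]=1$. The conditional Jensen inequality with weight $G$ yields
\[
-\E[\ln r_t]\le\E[G\ln(G/\cE_t)]=\E[G\ln(G/\cE_t)-G+\cE'].
\]
On $\{R<1\}$ nothing is stopped, so that $\cE'=\cE_t=Ge^{-W}$ and $|W|\le2$. There the last integrand equals $G(W-1+e^{-W})\le C\min(W^2,1)$. On $\{R\ge1\}$ its absolute value is at most $C(1+|M|+A)\le3CR\le6C\,\Theta(R)$.
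\end{proof}

The variables $M$ and $\bar M$ are of order $\sqrt\kappa$. When $v$ is the gradient of a slowly varying function of order $\kappa$, \eqref{eqLZ} shows that their sum is only of order $\kappa$.

\begin{proof}[Proof of Theorem \ref{thmgen}(2)]
The value of $d_{KL}(Q_X,Q_Y)$ follows from \eqref{eqKLr} by letting $t\to S$.

Write $v_t=\kappa\,\mathbf v_{\kappa t}$, where $\mathbf v$ is the minimal velocity of $p_.$. In $\mathbb L^2(p_u(dx)du)$, let $\mathcal G$ be the closure of $\{\nabla\psi:\psi\in C_c^\infty((0,T)\times\R^d)\}$. The projection of $\mathbf v$ on $\mathcal G$ still solves the continuity equation, so $\mathbf v\in\mathcal G$ by minimality.

Given such a $\psi$, put $\phi_t=\kappa\psi_{\kappa t}$. By \eqref{eqLZ}, $\E[W(\nabla\phi)^2]=O(\kappa^2)$ uniformly in $t$. By \eqref{eqL2}, $\E[W(v-\nabla\phi)^2]\le2\kappa\|\mathbf v-\nabla\psi\|^2$. As the last norm can be made arbitrarily small, $\sup_t\E[W^2]=o(\kappa)$. Next, Jensen's inequality and dominated convergence give
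\[
\E[\Theta(A)]\le\frac1T\int_0^T\!\!\int\Theta(\kappa T|\mathbf v_u|^2/2)\,dp_u\,du=o(\kappa).
\]
We conclude by Proposition \ref{propkey} and \eqref{eqKLr}.
\end{proof}

\section{Existence up to the final time}\label{secexist}

The proof below combines the entropy inequality with Gronwall's lemma. A similar device is used in \cite{NBLV}, where the velocity is assumed to have gaussian moments. Here we do without such moments, thanks to \eqref{eqsum}.

\begin{proof}[Proof of Theorem \ref{thmgen}(3)]
Convolution decreases the Fisher information, so $I(p_u)\le I(\nu)/(1-\lambda_u)$ and (A1) holds. We use the velocity \eqref{eqv}. By the discussion after \eqref{eqKLr}, it is enough to show that $\E[\cE_S]=1$.

Fix $s_0\in(0,S)$. Let $\tau$ be the first time when $\int_{s_0}^\cdot|v_r(X_r)|^2dr$ reaches $n$. For $s\ge s_0$ define the probability $P_s=(\cE_{s\wedge\tau}/\cE_{s_0})\,Q_X$. Then
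\[
H(s):=d_{KL}(P_s,Q_X)=\frac14\int_{s_0}^s\E^{P_r}\big[|v_r(X_r)|^2\one_{r<\tau}\big]dr\le\frac n4 .
\]
In this proof $C$ may depend on everything except $n$ and $s$. We use the entropy inequality $\E^{P_s}[f]\le H(s)+\ln\E[e^f]$ twice.

First take for $f$ a small multiple of $|B_s-B_{s_0}|^2$, or of $|\bar B_s-\bar B_{s_0}|^2$. The law of $X_{s_0}$ is the same under $P_s$ and $Q_X$. Hence \eqref{eqsum} and the Cauchy--Schwarz inequality give
\[
\E^{P_s}[|X_s|^2\one_{s<\tau}]\le C(1+H(s)).
\]

Next, write $\theta=\theta_{\kappa s}$ and $\zeta(x)=\E[Z\,|\,\xi_\theta=x]$. The bound on $\nu$ implies
\[
\rho_\theta(x)\,e^{c_0|\zeta(x)|^2}\le\rho_\theta(x)\,\E[e^{c_0|Z|^2}\,|\,\xi_\theta=x]\le C_0(\cos\theta)^{-d}.
\]
So $f=(c_0|\zeta(X_s)|^2-|X_s|^2)\one_{s<\tau}$ satisfies $\E[e^f]\le C(\cos\theta)^{-d}$. It follows that
\[
\E^{P_s}[|\zeta(X_s)|^2\one_{s<\tau}]\le C(1+H(s)+|\ln\cos\theta|).
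\]

Now $w_\theta(x)=x\cot\theta-\zeta(x)/\sin\theta$, where $\theta\ge\theta_{\kappa s_0}>0$, and $\theta'$ is bounded. Therefore
\[
H'(s)\le C\,\theta'_{\kappa s}\,\big(1+H(s)+|\ln\cos\theta_{\kappa s}|\big).
\]
Since $\ln\cos$ is integrable on $[0,\pi/2]$, Gronwall's lemma bounds $H(S)$ independently of $n$. The variables $\cE_{S\wedge\tau}/\cE_{s_0}$ are thus uniformly integrable, and $\E[\cE_S\,|\,\cF_{s_0}]=\cE_{s_0}$. Letting $s_0\to0$, Fatou's lemma gives $\E[\cE_S]\ge1$.
\end{proof}

\section{The gaussian base, without functional inequalities}\label{secgauss}

We now prove Theorem \ref{thmmain}. Replacing $Y_t$ by $Y_{\sigma^2t}/\sigma$ changes $(U,Z,\kappa)$ into $(U/\sigma,Z/\sigma,\kappa\sigma^2)$, so we may assume that $\sigma=1$. The score is locally Lipschitz in $x$, locally uniformly in $t\in[0,S)$. The solution given by Theorem \ref{thmgen}(3) is therefore strong and pathwise unique. In this section $v$ is given by \eqref{eqv}, and $C$ denotes universal constants.

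\subsection{The potential of the velocity}

Let $0<\theta<\pi/2$. We often drop the index $\theta$, and we write $\E[\,\cdot\,|x]$ for $\E[\,\cdot\,|\,\xi_\theta=x]$. Consider the smooth functions of $(\theta,x)$
\[
h=\ln(\rho_\theta/\nu),\qquad\varphi=h\cot\theta,\qquad m=\frac h{\sin^2\theta}-\cot\theta\;x\cdot w,
\]
and let $D=\partial_\theta+w\cdot\nabla$.

\begin{lemma}\label{lemid}
We have $w=\nabla\varphi$, and
\[
\varphi=\cos^2\theta\;x\cdot w+\sin\theta\cos\theta\;m,\qquad D\varphi=d-\tr\Cov(\eta|x)-m .
\]
\end{lemma}

\begin{proof}
Differentiating the gaussian kernel gives
\[
\nabla\ln\rho_\theta=-\frac{\E[Z|x]}{\cos\theta},\qquad\nabla^2\ln\rho_\theta=\frac{\Cov(Z|x)-Id}{\cos^2\theta}.
\]
Since $Z=\cos\theta\,\xi-\sin\theta\,\eta$, these read $\nabla h=\tan\theta\,w$ and $\nabla^2h=\tan^2\theta\,(\Cov(\eta|x)-Id)$. Hence $w=\nabla\varphi$ and $\cot\theta\,\nabla\cdot w=\tr\Cov(\eta|x)-d$. The continuity equation gives $Dh=x\cdot w-\nabla\cdot w$, so that $D\varphi=-m-\cot\theta\,\nabla\cdot w$. The formula for $\varphi$ is the definition of $m$.
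\end{proof}

To treat all the moment assumptions at once, let $\mathcal C$ be the class of convex non-decreasing $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$ and $F(2x)\le16F(x)$. Such functions satisfy
\begin{equation}\label{eqF}
F(cx)\le16\max(1,c)^4F(x),\qquad F(x+y)\le8F(x)+8F(y).
\end{equation}
Say that a random variable $N\ge0$ is \emph{dominated} if $\E[F(N)]\le C\,\E[F(d+|U|^2)]$ for all $F\in\mathcal C$. By \eqref{eqF} and Jensen's inequality, this property is preserved by finite sums, universal multiples, conditional expectations and averages.

Let $U'$ be a copy of $U$, independent of $(U,Z)$, and set
\[
\Gamma=d+|U|^2+|Z|^2+|U-U'|^2+\langle Z,U-U'\rangle^2,\qquad g_\theta(x)=\E[\Gamma|x]+h_-(x).
\]

\begin{lemma}\label{lemdom}
The variable $g_\theta(\xi_\theta)$ is dominated, and
\[
|w|^2+|\varphi|\le Cg_\theta,\qquad|m|+|D\varphi|\le C(1+|\ln\cos\theta|)\,g_\theta .
\]
\end{lemma}

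\begin{proof}
The fourth moment of $|Z|^2/d$ is bounded by a universal constant. So is that of $h_-(\xi)$, because $\E[e^{-h(\xi)}]=1$. The variable $\langle Z,U-U'\rangle^2$ has the law of $|U-U'|^2$ times the square of an independent standard gaussian. The first claim now follows from \eqref{eqF}.

We have $|\xi|^2+|\eta|^2\le\Gamma$ and $\cos\theta\,(1+|\ln\cos\theta|)\le1$. By Lemma \ref{lemid}, it is therefore enough to bound $m$. Write $e^{h(x)}=\int e^{k(x,y)}\pi(dy)$, where
\[
k(x,y)=\frac{|x|^2}2-\frac{|x-y\sin\theta|^2}{2\cos^2\theta}-d\ln\cos\theta .
\]
If $\theta\ge\pi/4$, then $|m|\le2|h|+|x\cdot w|$, and $h_+\le|x|^2/2+d\,|\ln\cos\theta|$. This gives the bound.

Let $\theta\le\pi/4$. The conditional law of $U$ given $\xi=x$ is $e^{k(x,\cdot)-h(x)}\pi$. Its relative entropy with respect to $\pi$ is $J(x)=\E[k(\xi,U)|x]-h(x)\ge0$. Since
\[
k(\xi,U)=\tfrac12\sin^2\theta\,(|\xi|^2-|\eta|^2)+\sin\theta\cos\theta\;\xi\cdot\eta-d\ln\cos\theta,
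\]
we obtain
\[
m=\tfrac12\big(|x|^2-\E[|\eta|^2|x]\big)-\frac{J+d\ln\cos\theta}{\sin^2\theta}.
\]
In this range $|\ln\cos\theta|\le\sin^2\theta$, so it remains to prove that $J\le8\sin^2\theta\,\E[\Gamma|x]$.

By Jensen's inequality $h(x)\ge\E[k(\xi,U')|x]$. Thus $J\le\E[\Xi|x]$, where
\[
\Xi=k(\xi,U)-k(\xi,U')=\tan\theta\,\langle Z,U-U'\rangle+\tfrac12\tan^2\theta\,|U-U'|^2 .
\]
Given $\xi=x$, the pair $(U,U')$ has law $e^{k(x,y)-h(x)}\pi(dy)\pi(dy')$. Exchanging $y$ and $y'$ shows that $\E[\Xi_-|x]=\E[e^{-\Xi}\,\Xi_+|x]$. Hence
\[
J\le\E[\Xi_+(1-e^{-\Xi})|x]\le\E[\min(\Xi_+,\Xi_+^2)|x].
\]
Now $\Xi_+$ is at most twice the larger, in absolute value, of the two terms of $\Xi$. Use $\Xi_+^2$ when this is the first term, and $\Xi_+$ otherwise. The minimum is then at most $\tan^2\theta\,(4\langle Z,U-U'\rangle^2+|U-U'|^2)\le8\sin^2\theta\;\Gamma$.
\end{proof}

\subsection{The non-asymptotic bound}

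\begin{proof}[Proof of Theorem \ref{thmmain}(1)]
We first extend $\varphi$ to the endpoints, by $\varphi_0(x)=x\cdot\E[U]$ and $\varphi_{\pi/2}=0$. The variable $|\varphi_0(Z)|$ is dominated, by \eqref{eqF} and Jensen's inequality. By Lemma \ref{lemdom}, the norm of $\sin\theta\cos\theta\,m$ in $\mathbb L^1(\rho_\theta)$ tends to $0$ at both endpoints. That of $\cos^2\theta\;x\cdot w$ tends to $0$ at $\pi/2$. As $\theta\to0$, $w=\E[U|x]/\cos\theta-x\tan\theta$ tends to $\E[U]$ locally uniformly. Consequently $u\mapsto\varphi_{\theta_u}(X_{u/\kappa})$ is continuous in probability on $[0,T]$.

We have $v_s=\nabla\phi_s$ with $\phi_s=\kappa\theta'_{\kappa s}\varphi_{\theta_{\kappa s}}$. Apply \eqref{eqLZ} on compact subintervals of $(0,S)$ and pass to the limit. For every $t\le S$ we get
\begin{equation}\label{eqW}
\frac W\kappa=\theta'_{\kappa t}\varphi_{\theta_{\kappa t}}(X_t)-\theta'_0\varphi_{\theta_0}(X_0)-\int_0^{\kappa t}\big(\theta''_u\,\varphi_{\theta_u}+(\theta'_u)^2D\varphi_{\theta_u}\big)(X_{u/\kappa})\,du .
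\end{equation}
Similarly $A/\kappa=\frac12\int_0^{\kappa t}(\theta'_u)^2|w_{\theta_u}(X_{u/\kappa})|^2du$. The variable $X_{u/\kappa}$ has the law of $\xi_{\theta_u}$, and
\[
\int_0^T(\theta'_u)^2(1+|\ln\cos\theta_u|)\,du\le K\int_0^{\pi/2}(1+|\ln\cos\theta|)\,d\theta\le CK .
\]
By Lemma \ref{lemdom}, $|W|/(\kappa K)$ and $A/(\kappa K)$ are bounded by universal multiples of averages of dominated variables. Therefore
\begin{equation}\label{eqdomW}
\frac{|W|}{\kappa K}\quad\text{and}\quad\frac A{\kappa K}\quad\text{are dominated.}
\end{equation}
Choose $F(x)=\Theta(\kappa Kx)$, which belongs to $\mathcal C$. Since $\min(W^2,1)\le2\Theta(|W|)$, Proposition \ref{propkey} gives \eqref{eqmain}. The second bound follows from $\Theta(x)\le x^{q/2}$.
\end{proof}

\subsection{The exact constant}

\begin{proof}[Proof of Theorem \ref{thmmain}(2)]
We take $t=S$ and keep the notation of the proof of Proposition \ref{propkey}. Limits are taken along any sequence $\kappa\to0$. The variable $r=r_S$ is a function of $X_S$, and we view it on the fixed space $(\R^d,\tilde\pi)$. Since $\E[r]=1$, the bias equals $\E[\Phi(r)]$, where $\Phi(r)=r-1-\ln r$.

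\emph{Step 1: uniform integrability.} Let $F(x)=\sum_jx^4/(n_j+x^2)$, with $n_j$ growing so fast that $\E[F(d+|U|^2)]<\infty$. Then $F\in\mathcal C$, and $F(x)/x^2\to\infty$. By \eqref{eqdomW} and Theorem \ref{thmBDG}, $(W/\kappa)^2$ and $(R/\kappa)^2$ are uniformly integrable. In particular $\E[R\one_{R\ge1}]=o(\kappa^2)$. The variables $\cE_S$ and $\cE'$ have the same mean and agree on $\{R<1\}$, so that $\E[\cE_S\one_{R\ge1}]=o(\kappa^2)$ as well.

Jensen's inequality gives $\Phi(r)\le\E[G\,\Phi(\cE_S/G)\,|\,X_S]$. The variable $G\,\Phi(\cE_S/G)$ is at most $CW^2$ on $\{R<1\}$, and at most $\cE_S+CR$ elsewhere. Hence $\kappa^{-2}\Phi(r)$ is uniformly integrable.

\emph{Step 2: linearization.} We have $r-1=\E[\cE_S-G\,|\,X_S]$. On $\{R<1\}$,
\[
|\cE_S-G+W|=|G(e^{-W}-1)+W|\le C|W|\sqrt R .
\]
With Step 1, this shows that $\E\big|r-1+\E[W|X_S]\big|=O(\kappa^{3/2})$.

\emph{Step 3: loss of memory.} Fix $u<T$, and $f\in\mathbb L^1(p_u)$ with mean zero. We claim that $\E[f(X_{u/\kappa})|X_S]\to0$ in $\mathbb L^1$. We may assume that $f$ is bounded. Fix $s>0$. By the Markov property, for small $\kappa$ the norm in question is at most that of $\E[f(X_{u/\kappa})|X_{u/\kappa+s}]$.

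On $[u/\kappa,u/\kappa+s]$ the process starts from $p_u$, and its drift converges locally uniformly to $\nabla\ln p_u$. The stationary Langevin diffusion with this drift does not explode, by Theorem \ref{thmNelson}. Girsanov's theorem, up to the exit from a large ball, then shows that the laws converge in total variation. So the upper limit of our norm is at most $\|P_sf\|_{\mathbb L^1(p_u)}$, where $P_s$ is the semigroup of the limit. This semigroup is symmetric, and it is ergodic because $p_u$ is smooth and positive. Letting $s\to\infty$ proves the claim.

Apply the claim to \eqref{eqW}, with dominated convergence in $u$. As $\E[W]=0$, Step 2 gives
\[
\frac{r-1}\kappa\longrightarrow-\theta'_T\Big(\varphi_{\theta_T}-\int\varphi_{\theta_T}\,d\tilde\pi\Big)\quad\text{in }\mathbb L^1(\tilde\pi).
\]
By Step 1, $\kappa^{-2}\E[\Phi(r)]\to\frac12(\theta'_T)^2\Var_{\tilde\pi}(\varphi_{\theta_T})$. It remains to note that $\theta'\cot\theta=\lambda'/2\lambda$ and $\varphi_{\pi/2}=0$.
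\end{proof}

\section{About optimality}\label{secopt}

We prove the three parts of Theorem \ref{thmlow} in turn. The positive constants $c$ and $C$ may change from line to line.

\subsection{Two points, any schedule}

Seen from the midpoint of the two wells, the dynamics is a symmetric diffusion with a small push to the left. We bound from below the mass which this push carries over the barrier, at a stage when it can no longer come back.

\begin{proof}[Proof of Theorem \ref{thmlow}(1)]
Let $a_t=\sqrt{\lambda_{\kappa t}}$. For $a\in[0,1)$ write $\sigma^2=1-a^2$ and $\ell=1/(2\sigma^2)$. Let $q_a$ be the density of $\frac12\mathcal N(-a,\sigma^2)+\frac12\mathcal N(a,\sigma^2)$, and let
\[
\beta_a(x)=(\ln q_a)'(x)=\frac{a\tanh(ax/\sigma^2)-x}{\sigma^2}.
\]
The process $Y_t-a_t$ has drift $\beta_{a_t}-\dot a_t$. With the same starting point and noise, let $Y^0$ have drift $\beta_{a_t}$, and let $Y^1$ have drift $\beta_{a_t}-\dot a_t\one_{a_t>1/2}$. By comparison, $Y_t-a_t\le Y^1_t$. On each $[0,t]$, $t<S$, these drifts have bounded space derivatives of all orders.

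\emph{Step 1: the density of $Y^1_t$ is at least $e^{-10}\sigma q_a$, where $a=a_t$.}
Let $\tilde p_a=q_a(\cdot-(a-\frac12)_+)$. We first check that
\begin{equation}\label{eqsub}
\partial_a\ln\tilde p_a\le a/\sigma^2+10 .
\end{equation}
For $a<1/2$,
\[
\partial_a\ln q_a(x)=\frac a{\sigma^2}+\frac{(1+a^2)\,x\tanh(ax/\sigma^2)-a(1+x^2)}{\sigma^4}.
\]
The last numerator is negative if $|x|\ge2/a$. Otherwise it is at most $2a^3x^2/\sigma^2\le16/3$, and \eqref{eqsub} follows. For $a>1/2$, $\tilde p_a$ is a mixture of the laws $\mathcal N(ay-\frac12,\sigma^2)$, $y\in\{0,2\}$. With $z=(x+\frac12-ay)/\sigma^2$, their logarithmic derivatives in $a$ are $a/\sigma^2+yz-az^2\le a/\sigma^2+2$. This proves \eqref{eqsub}.

Thus $\sigma e^{-10a}\tilde p_a(x)$ is non-increasing in $a$. Let $P_{s,t}$ be the transition operators of $Y^1+(a-\frac12)_+$. The generator at time $s$ leaves $\tilde p_{a_s}$ invariant. So, for smooth compactly supported $f\ge0$, the backward equation shows that
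\[
s\mapsto\int P_{s,t}f\;\sqrt{1-a_s^2}\,e^{-10a_s}\,\tilde p_{a_s}\,dx
\]
is non-increasing. Comparing $s=0$ and $s=t$ proves the claim.

\emph{Step 2: the barrier is not crossed at late times.}
Let $\ell$ be large and let $x_a=a-\sigma$. The function $\beta_a$ is concave on $\R_+$, vanishes at $0$ and is positive at $x_a$. Hence $\beta_{a'}\ge\beta_a\ge0$ on $[0,x_a]$ for all $a'\ge a$. Define
\[
V(x)=\int_x^{x_a}\frac1{q_a(y)}\int_y^{x_a}q_a(z)\,dz\,dy\quad(0\le x\le x_a),\qquad V(x)=0\quad(x\ge x_a).
\]
Then $V$ is $C^1$, $V'\le0$, and $V''+\beta_aV'=1$ on $(0,x_a)$. So $V''+\beta_{a'}V'\le1$ for $a'\ge a$. Start $Y^0$ from $x_a$ at a time when $a_s=a$. By It\^o's formula, it hits $0$ before time $S$ with probability at most $S/V(0)$.

On $[0,\sigma^2]$ we have $q_a\le2q_a(0)=C\sigma^{-1}e^{-\ell}$, and $\int_{\sigma^2}^{x_a}q_a\ge c$. Therefore $V(0)\ge c_1\ell^{-3/2}e^\ell$ for a universal $c_1>0$. For large $S$, let $\ell_0\sim\ln S$ be the large solution of $c_1\ell_0^{-3/2}e^{\ell_0}=2S$. The hitting probability is at most $1/2$ when $\ell\ge\ell_0$.

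\emph{Step 3: conclusion.}
Let $\mathcal T$ be the set of times at which $\ell\in[\ell_0,\ell_0+1]$, and take $t<S$ after $\mathcal T$. Let $g$ be smooth, odd, non-decreasing and equal to $1$ near $+\infty$. The function $g_s(x)=\E[g(Y^0_t)\,|\,Y^0_s=x]$ is odd and non-decreasing, and $\E[g_0(Y_0)]=0$. We use It\^o's formula, Step 1, and the bound $q_a\ge q_a(0)$ on $[0,x_a]$. They give
\[
\E[g(Y^1_t)]=-\int_0^t\dot a_s\one_{a_s>1/2}\,\E[g_s'(Y^1_s)]\,ds\le-c\,e^{-\ell_0}\int_{\mathcal T}\dot a_s\,g_s(x_{a_s})\,ds .
\]
Let $g$ tend to the sign function. By symmetry, $g_s(x_{a_s})$ tends to the probability of avoiding $0$ up to time $t$, which is at least $1/2$. Moreover $\int_{\mathcal T}\dot a_s\,ds\ge c\,\ell_0^{-2}$, because $a^2=1-1/(2\ell)$. We obtain
\[
\PP(Y_t>a_t)\le\PP(Y^1_t>0)\le\tfrac12-c\,S^{-1}(\ln S)^{-7/2}.
\]
By Fatou's lemma the same bound holds for $\PP(Y_S>1)$. Since $\pi((1,\infty))=1/2$, Pinsker's inequality ends the proof.
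\end{proof}

\subsection{Heavy tails}

\begin{proof}[Proof of Theorem \ref{thmlow}(2)]
The tail $\Pi(r)=\pi(|x|>r)$ is equivalent to a multiple of $r^{-\alpha}$. This gives the stated order of the right hand side of \eqref{eqmain}.

The law $p_u$ is a mixture of the laws $\mathcal N(0,1+\lambda_u(r^2-1))$, $r\ge1$. So $p_u$ decreases with $|x|$, whereas $p_u/\nu$ is non-decreasing in $|x|$. By Lemma \ref{lemid},
\[
x\,(\ln\hat p_t)'(x)\le0\le x\,v_t(x).
\]
The drifts of $X$ and $Y$ are smooth and odd. Thus $X^2$ and $Y^2$ are one-dimensional diffusions, with the same diffusion coefficient and with ordered, locally Lipschitz drifts. The comparison theorem \cite[Theorem IX.3.7]{RY}, after localization, gives $\PP(|Y_t|>r)\le\hat p_t(|x|>r)\le\Pi(r)$.

Let $f(x)=\cosh\big((|x|/\sqrt S-1)_+\big)-1$. Then $f'\cdot(\ln\hat p_t)'\le0$ and $Sf''=f+\one_{|x|>\sqrt S}$. It\^o's formula and Gronwall's lemma yield, for large $S$,
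\[
\E[f(Y_S)]\le e\,\E[f(Y_0)]+2\,\Pi(\sqrt S)\le3\,\Pi(\sqrt S).
\]
Let $k>1$ and $\varepsilon=1/(\cosh(k-1)-1)$. The entropy inequality, applied to $\ln(1+\varepsilon f)$, gives
\[
d_{KL}(\pi,\cL(Y_S))\ge(\ln2)\,\Pi(k\sqrt S)-3\varepsilon\,\Pi(\sqrt S).
\]
It remains to fix $k$ so large that $k^{-\alpha}\ln2>3\varepsilon$.
\end{proof}

\subsection{When the base is not gaussian}

For a gaussian base, the potential of the velocity is controlled by the moments. We now fold a chain of length $n\approx\kappa^{-1/2}$ into a bounded set, in such a way that the potential grows linearly along the chain.

\begin{proof}[Proof of Theorem \ref{thmlow}(3)]
\emph{Step 1: the construction.}
Let $f$ be a smooth even probability density on $\R$, positive exactly on $(-0.6,0.6)$. Let $Z^0$ have the density $3f(z_1)f(6z_2)+3f(6z_1)f(z_2)$, whose support is a cross. Let $y_0=0,y_1,\dots,y_n$ be the path in $\mathbb Z^2$ whose steps repeat the pattern
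\[
\text{right, right, up, up, left, left, up, up.}
\]
Let $U^0$ have law $\sum_im_i\delta_{y_i}$, where $m_{i+1}=2m_i$ for a horizontal step and $m_{i+1}=m_i/2$ for a vertical step. All the $m_i$ are of order $1/n$. Finally set
\[
\Lambda=\mathrm{diag}(1,1/n),\qquad U=\Lambda U^0,\qquad Z=\Lambda Z^0 .
\]
Both laws are supported in $B(0,3)$. The density $\nu$ is smooth with compact support, so $|\nabla\nu|^2/\nu$ is bounded and Theorem \ref{thmgen}(3) applies.

We consider $\theta\in[\pi/4,\pi/4+\delta]$ with $\delta\le1/20$, so that $1\le\tan\theta\le1.11$. Until $\delta$ is fixed, constants depend only on $f$. We use the coordinates $z$ given by $x=\sin\theta\,\Lambda z$. In these coordinates $\rho_\theta$ becomes the density $q_\theta$ of $U^0+\cot\theta\,Z^0$.

\emph{Step 2: the potential.}
Let $\mathcal O$ be the union of the open crosses centered at the $y_i$, whose arms have length $0.7$ and half-width $0.2$. Only consecutive crosses meet, and they meet in a rectangle. So $\mathcal O$ is a simply connected neighborhood of the support of $q_\theta$.

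On the strip joining $y_i$ to $y_{i+1}$, let $r\in[0,1]$ be the coordinate along the edge. There
\[
\E[U^0|z]=y_i+P_i(r)(y_{i+1}-y_i),\qquad P_i(r)=\frac{m_{i+1}f((1-r)\tan\theta)}{m_if(r\tan\theta)+m_{i+1}f((1-r)\tan\theta)}.
\]
Elsewhere on the $i$-th cross, $\E[U^0|z]=y_i$. The denominator is positive, $P_i=0$ for $r\le0.4$, and $P_i=1$ for $r\ge0.6$. These formulas therefore define a smooth field $e(z)=z-\E[U^0|z]$ on $\mathcal O$, with $\partial_2e_1=\partial_1e_2=0$.

Let $\chi_\theta$ be the primitive of the closed form $e_1dz_1+n^{-2}e_2dz_2$ which vanishes at $0$. Since $w_\theta(x)=x\cot\theta-\Lambda e(z)/\cos\theta$, we have
\[
w_\theta=\nabla\psi_\theta,\qquad\psi_\theta(x)=\tfrac12|x|^2\cot\theta-\chi_\theta(z)\tan\theta .
\]
On the support of $\rho_\theta$, $|w_\theta|\le C$ and $|\psi_\theta|+|\partial_\theta\psi_\theta|\le Cn$. The process $X$ stays in these supports, so we may cut $\psi$ off smoothly away from them.

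With equal weights one would have $\int_0^1P_i=1/2$ by symmetry. For a horizontal step, $\beta_\theta:=\int_0^1P_i-1/2$ is thus at least some $c>0$. The increment $\chi_\theta(y_{i+1})-\chi_\theta(y_i)$ equals $-\beta_\theta$ for a horizontal step and $\beta_\theta/n^2$ for a vertical one.

\emph{Step 3: a current along the chain.}
Fix a smooth probability density $\omega$ supported in $B(0,0.05)$. Put $a_i=\min(i,n-i)/n$ and
\[
j(z)=\sum_{i=0}^{n-1}a_i\,(y_{i+1}-y_i)\int_0^1\omega\big(z-y_i-r(y_{i+1}-y_i)\big)dr,\qquad b_\theta(x)=\frac{\sin\theta\,\Lambda j(z)}{n\,q_\theta(z)}.
\]
We have $nq_\theta\ge c$ on the support of $j$, and $\nabla\cdot j=\sum_ia_i\,(\omega(\cdot-y_i)-\omega(\cdot-y_{i+1}))$. Hence
\[
|b_\theta|\le C,\qquad\Big|\frac{\nabla\cdot(\rho_\theta b_\theta)}{\rho_\theta}\Big|=\frac{|\nabla\cdot j|}{nq_\theta}\le\frac Cn .
\]
Let $\bar\psi_i$ be the mean of $\psi_\theta$ under $\omega(z-y_i)dz$. Then $\bar\psi_i=-\chi_\theta(y_i)\tan\theta+O(1)$, and for large $n$
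\[
\int b_\theta\cdot w_\theta\,d\rho_\theta=\frac1n\sum_ia_i(\bar\psi_{i+1}-\bar\psi_i)\ge c .
\]
Indeed, after a summation by parts, the $O(1)$ terms contribute only $O(1/n)$.

\emph{Step 4: the lower bound.}
We use the velocity $v=\kappa w$, and the notation of Lemma \ref{lemLZ} on the interval $[t_0,t_1]=\kappa^{-1}[\pi/4,\pi/4+\delta]$. Its length is $L=\delta/\kappa$. By \eqref{eqdiv}, $|\bar M(b)-M(b)|\le CL/n$. It\^o's isometry, forwards and backwards, then gives
\[
\E[W(w)M(b)]\ge\E[M(w)M(b)]+\E[\bar M(w)\bar M(b)]-\frac{CL^{3/2}}n\ge cL-\frac{CL^{3/2}}n .
\]
Choose $n=\lceil C_1\sqrt L\,\rceil$, with $C_1$ so large that the right hand side is at least $cL/2$. Since $\E[M(b)^2]\le CL$, the Cauchy--Schwarz inequality yields $\E[W(w)^2]\ge cn^2$ for small $\kappa$.

Let $\Psi_k=\psi_{\kappa t_k}(X_{t_k})$ for $k=0,1$. By \eqref{eqLZ}, $W(w)=\Psi_1-\Psi_0+O(\delta n)$. By the continuity equation, $\E[\Psi_1^2]-\E[\Psi_0^2]=O(\delta n^2)$. Using \eqref{eqL2}, we get
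\[
\E[M(w)\Psi_1]=\E[W(w)\Psi_1]=\tfrac12\E[W(w)^2]+O(\delta n^2)\ge cn^2,
\]
once $\delta$ is fixed small enough.

Write $\tilde\cE=\cE_{t_1}/\cE_{t_0}=e^{-\kappa M(w)-\tilde A/2}$, where $0\le\tilde A\le C\kappa$. The variable $\tilde\cE-1+\kappa M(w)+\tilde A/2$ is non-negative, with mean $\E[\tilde A]/2$. So $\E|\tilde\cE-1+\kappa M(w)|\le C\kappa$, and for small $\kappa$
\[
c\kappa n^2\le\E[(1-\tilde\cE)\Psi_1]=\E[(1-\cE_{t_1})\Psi_1]+\E\big[(\cE_{t_0}-1)\,\E[\tilde\cE\Psi_1|\cF_{t_0}]\big].
\]
Here $\Psi_1$ is a function of $X_{t_1}$, and $\E[\tilde\cE\Psi_1|\cF_{t_0}]$ is a function of $X_{t_0}$ by the Markov property. Both are bounded by $Cn$. Hence, for $t=t_0$ or $t=t_1$, the total variation distance between $\hat p_t$ and $\cL(Y_t)$ is at least $c\kappa n\ge c\sqrt\kappa$. Pinsker's inequality ends the proof.
\end{proof}

\appendix
\section{Two known results}

The first part of the next theorem is the existence of Nelson processes \cite{Car,CL}, see also the Appendix of \cite{CCG}. The second part is time reversal under finite entropy, see \cite{Fol} and \cite[Theorem 4.9]{CCGL}.

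\begin{theorem}\label{thmNelson}
Let $(\mu_t)_{t\le t_1}$ be a weakly continuous flow of probability measures with bounded second moments. Assume that $\partial_t\mu_t=\Delta\mu_t-\nabla\cdot(b_t\mu_t)$ weakly, with $\int_0^{t_1}\!\int|b_t|^2d\mu_t\,dt<\infty$.
\begin{enumerate}
\item[(1)] The equation $dX_t=\sqrt2\,dB_t+b_t(X_t)dt$ has a Markov weak solution with marginals $\mu_t$.
\item[(2)] If moreover $\int_0^{t_1}I(\mu_t)\,dt<\infty$, then $(X_{t_1-t})_t$ solves, in its own filtration, the same equation with drift $-b_{t_1-t}+2\nabla\ln\mu_{t_1-t}$.
\end{enumerate}
\end{theorem}

In \cite{CCGL} the law of $X$ is required to have finite entropy with respect to a reversible diffusion, for instance the stationary Ornstein--Uhlenbeck process. This holds on $[t_0,t_1]$ whenever $I(\mu_{t_0})<\infty$, by Girsanov's theorem and the gaussian logarithmic Sobolev inequality. Statement (2) follows by letting $t_0\to0$.

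We also use the Burkholder--Davis--Gundy inequality for moderate functions \cite[Theorem IV.4.10]{RY}.

\begin{theorem}\label{thmBDG}
Let $F$ be continuous and increasing, with $F(0)=0$ and $\sup_{x>0}F(2x)/F(x)<\infty$. There is a constant $C_F$ such that every continuous local martingale $N$ started at $0$ satisfies
\[
\E\big[F(\sup_sN_s^2)\big]\le C_F\,\E[F(\langle N\rangle_\infty)].
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.

\bibitem{BGSH} L. Baldassari, J. Garnier, K. S{\o}lna and M. V. de Hoop. Dimension-free multimodal sampling via preconditioned annealed Langevin dynamics. arXiv:2602.01449, 2026.

\bibitem{Car} E. Carlen. Conservative diffusions. \emph{Comm. Math. Phys.} 94 (1984), 293--315.

\bibitem{CCGL} P. Cattiaux, G. Conforti, I. Gentil and C. L\'eonard. Time reversal of diffusion processes under a finite entropy condition. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023), 1844--1881.

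\bibitem{CCG} P. Cattiaux, P. Cordero-Encinar and A. Guillin. Diffusion annealed Langevin dynamics: a theoretical study. arXiv:2511.10406, 2025.

\bibitem{CL} P. Cattiaux and C. L\'eonard. Minimization of the Kullback information of diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 83--132.

\bibitem{CAD} P. Cordero-Encinar, O. D. Akyildiz and A. B. Duncan. Non-asymptotic analysis of diffusion annealed Langevin Monte Carlo for generative modelling. arXiv:2502.09306, 2025.

\bibitem{Fol} H. F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic Processes, Mathematics and Physics}, Lecture Notes in Math. 1158, 119--129. Springer, 1986.

\bibitem{GTC} W. Guo, M. Tao and Y. Chen. Provable benefit of annealed Langevin Monte Carlo for non-log-concave sampling. arXiv:2407.16936, 2024.

\bibitem{HZ} A. Habring and M. Zach. Forward-KL convergence of time-inhomogeneous Langevin diffusions. arXiv:2601.22349, 2026.

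\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{NFH} L. Nagler, A. Falk and A. Habring. Annealed underdamped Langevin dynamics. arXiv:2609.32446, 2026.

\bibitem{NBLV} A. Nitanda, D. Bu, Y. Lyu and T. Veeravalli. Slowly annealed Langevin dynamics: theory and applications to training-free guided generation. arXiv:2605.07950, 2026.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{SE} Y. Song and S. Ermon. Generative modeling by estimating gradients of the data distribution. \emph{Advances in Neural Information Processing Systems} 32, 2019.

\bibitem{VJ} S. Vaikuntanathan and C. Jarzynski. Dissipation and lag in irreversible processes. \emph{Europhys. Lett.} 87 (2009), 60005.

\bibitem{WZD} N. S. Wadia, R. V. Zarcone and M. R. DeWeese. Solution to the Fokker--Planck equation for slowly driven Brownian motion: emergent geometry and a formula for the corresponding thermodynamic metric. \emph{Phys. Rev. E} 105 (2022), 034130.

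\bibitem{XZZ} Y. Xin, J. Zhan and Z. Zhang. R\'enyi tracking bounds for Langevin dynamics with moving targets. arXiv:2609.17577, 2026.

\end{thebibliography}

\end{document}
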